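\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\va}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Lattices of index two and maximal length]
{On the kissing number of lattices of index two and maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean lattices, perfection, Hadamard matrices}

\begin{abstract}
Berg\'e proved that a lattice of dimension $n\ge 6$, maximal index $2$
and length $n$ has too few minimal vectors to be perfect. We give a short
proof of her theorem, which also replaces her quadratic bound for the
number of pairs of minimal vectors by $4n-5$.
\end{abstract}
\maketitle

\section{Introduction}

The use of indices of sublattices in the study of minimal vectors goes
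back to Korkine and Zolotareff [K-Z], who characterized the root lattice
$\mathbb A_n$ in this way. Martinet [M] made the method systematic, and
we need two of his invariants.

Let $L$ be an $n$-dimensional Euclidean lattice having $n$ independent
minimal vectors. Its \emph{maximal index} is the largest index in $L$ of
a sublattice generated by $n$ such vectors. When the maximal index is $2$,
the \emph{length} $\ell$ of $L$ is the least size of a non-empty set of
independent minimal vectors whose sum lies in $2L$. We write $s$ for the
number of pairs $\pm x$ of minimal vectors. The lattice is \emph{perfect}
if the orthogonal projections onto the corresponding $s$ lines span the
space of symmetric endomorphisms; this requires $s\ge\frac{n(n+1)}2$.

A conjecture of [M] bounds by $7$ the dimension of perfect lattices which
have maximal index $2$ and are generated by their minimal vectors.
Berg\'e settled the case $\ell=n$ by the following result
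([B], Theorem 1.1), of which we give a new proof.

\begin{theorem}\label{main}
Let $L$ have dimension $n\ge 6$, maximal index $2$ and length $n$.
Then $s<\frac{n(n+1)}2$. In particular, $L$ is not perfect.
\end{theorem}

In fact, Theorem \ref{kissing} gives the linear bound
$$s\le 4n-5\qquad(n\ge 5),$$
which is in every dimension at least as good as the bound of
[B], Theorem~8.1, asymptotic to $2n^2/9$.

As in [B], we encode minimal vectors by sequences of signs. Berg\'e sorts
these by their number of minus signs, and bounds each class through an
analysis of configurations of three, four and five vectors. We use a
single configuration, the Hadamard matrix of order $4$, and count all the
sequences together by erasing one coordinate at a time.

[{\small Erasing a coordinate and counting the coincidences is the
``standard induction'' of the theory of forbidden configurations [A-S],
and the graph which records these coincidences is familiar from Bondy's
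theorem [Bo]. Heller [He] used the same kind of induction for unimodular
matrices, as did Lee, Paat, Stallknecht and Xu [L-P-S-X] for bimodular
matrices. The latter work gives $s\le\frac{n(n+1)}2+n$ for maximal index
$2$ and any length, which does not exclude perfection. Our proof relies
on no result of the papers cited.}]

\section{Notation}\label{notation}

Throughout, $L$ has dimension $n\ge5$, maximal index $2$ and length $n$.
We fix independent minimal vectors $e_1,\dots,e_n$ generating a sublattice
$L_0$ of index $2$.

A \emph{word} on $m$ coordinates is an element of $\{\pm1\}^m$
\emph{taken up to a global sign}. We denote by $Q_m$ the set of these
$2^{m-1}$ words, and call its subsets \emph{families}. The family of $L$ is
$$\cF(L)=\Bigl\{\pm(\va_1,\dots,\va_n)\in Q_n\ \Bigm|\
\tfrac12\sum_i\va_ie_i\text{ is a minimal vector of }L\Bigr\}.$$

Let $J$ be a set of four coordinates. The \emph{trace} of a word on $J$ is
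its restriction to $J$, again up to sign. Its \emph{parity} on $J$ is
$\prod_{j\in J}\va_j$, which is well defined since $|J|$ is even. There
are eight possible traces, four of each parity, represented by the rows of
the matrices
$$
\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}-1&1&1&1\\1&-1&1&1\\1&1&-1&1\\1&1&1&-1\end{pmatrix}.
\eqno(1)
$$
Each matrix has orthogonal rows, hence determinant $\pm16$.
A \emph{Hadamard quadruple on $J$} is a set of four words having the same
parity and distinct traces on $J$. Their traces are thus the four rows of
one of the matrices (1).

Let $m\ge4$. For $w\in Q_m$, let $w^i$ be the word obtained by changing
the $i$-th sign; the words $w,w^1,\dots,w^m$ are distinct. We view a family
$\cF\subset Q_m$ as a graph, whose \emph{edges of direction $i$} are the
pairs $\{w,w^i\}$ contained in $\cF$. Let $d_i$ be the number of these
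edges, and let $\cF_i\subset Q_{m-1}$ be the family obtained from $\cF$ by
erasing coordinate $i$. Two distinct words of $\cF$ have the same image in
$\cF_i$ exactly when they form an edge of direction $i$, so
$$|\cF|=|\cF_i|+d_i\,.\eqno(2)$$

Section \ref{secvectors} establishes the one property of $\cF(L)$ that we
need. Sections \ref{secwithout} and \ref{secwith} bound the size of
families with this property, and Section \ref{seckissing} concludes.

\section{Properties of the minimal vectors}\label{secvectors}

The first lemma is known ([M], Proposition 2.1; see [B], Section 2).
We include its proof.

\begin{lemma}\label{basis}
Let $b_1,\dots,b_n$ be minimal vectors of $L$ generating a sublattice $M$
of index $2$. The only minimal vectors of $L$ lying in $M$ are the
$\pm b_i$, and all the others are of the form
$\frac12(\pm b_1\pm\dots\pm b_n)$.
\end{lemma}

\begin{proof}
Since $2L\subset M$, the non-trivial coset of $M$ in $L$ contains a vector
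$\frac12\sum_{i\in I}b_i$ with $I\ne\emptyset$. As $\ell=n$, we have
$I=\{1,\dots,n\}$. In particular, $b_1+\dots+b_n\in2L$.

Let $x=\sum a_ib_i$ be minimal. If $a_i\ne0$, replacing $b_i$ by $x$
gives $n$ independent minimal vectors generating a sublattice of index
$2|a_i|$. Hence $|a_i|\le1$ for all $i$.

If $x\notin M$, every $a_i$ lies in $\frac12+\Z$, so $a_i=\pm\frac12$.
If $x\in M$, every $a_i$ is $0$ or $\pm1$. Then $x$ and the $b_i$ with
$a_i=0$ are independent minimal vectors whose sum is congruent to
$b_1+\dots+b_n$ modulo $2M$, and so lies in $2L$. As $\ell=n$, there are
$n$ of them, that is, only one $a_i$ is non-zero.
\end{proof}

Taking $M=L_0$, we obtain
$$s=n+|\cF(L)|\,.\eqno(3)$$
The key point is that a Hadamard quadruple provides a second sublattice
to which the lemma applies.

\begin{prop}\label{propH}
The family $\cF=\cF(L)$ has the following property.

\smallskip
\noindent{\rm(H)} If $\cF$ contains a Hadamard quadruple on a set $J$,
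then every other word of $\cF$ has the opposite parity on $J$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_4$ be minimal vectors representing the quadruple. In the
basis $(e_1,\dots,e_n)$, the $n$ minimal vectors
$$x_1,\ x_2,\ x_3,\ x_4,\quad e_i\ \ (i\notin J)$$
have determinant $\pm16/2^4=\pm1$. They therefore generate a sublattice
$M$ of $L$ with the same covolume as $L_0$, that is, of index $2$.

Let $x$ be a minimal vector representing a word of $\cF$ with the same
parity on $J$ as the quadruple. Its trace on $J$ is that of some $x_k$.
After negating $x$ if necessary, $x-x_k$ has zero coordinates on $J$ and
integral coordinates elsewhere. Thus $x\in M$. Since $x$ is none of the
$\pm e_i$, Lemma \ref{basis} shows that it is one of
$\pm x_1,\dots,\pm x_4$.
\end{proof}

[{\small The same four vectors occur, in another language, in Lemma 3.2
of [B], where the length is used to constrain their own coordinates.
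Property (H) constrains all the remaining words instead.}]

\section{Families without Hadamard quadruples}\label{secwithout}

\begin{prop}\label{without}
Let $m\ge3$. If $\cF\subset Q_m$ contains no Hadamard quadruple, then
$|\cF|\le 2m-2$.
\end{prop}

\begin{proof}
We use induction on $m$, starting from $|Q_3|=4$. Let $m\ge4$ and suppose
that the bound fails. Passing to a subfamily, we may assume $|\cF|=2m-1$.

A Hadamard quadruple in $\cF_i$ would lift to one in $\cF$. Hence
$|\cF_i|\le2m-4$ by induction, and (2) gives $d_i\ge3$ for every $i$.
The graph $\cF$ thus has at least $3m$ edges and fewer than $2m$ vertices,
so some vertex $w$ has four neighbours $w^j$, $j\in J$, with $|J|=4$.
These have the same parity and distinct traces on $J$, so they form a
Hadamard quadruple, a contradiction.
\end{proof}

\section{Families with property (H)}\label{secwith}

\begin{prop}\label{with}
Let $m\ge5$. If $\cF\subset Q_m$ satisfies {\rm(H)}, then $|\cF|\le3m-5$.
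\end{prop}

\begin{proof}
Suppose first that $\cF$ has all eight traces on some set $J$. It then
contains a Hadamard quadruple of each parity on $J$, and (H) leaves room
for no further word. Thus $|\cF|=8\le3m-5$.

It remains to treat the families which satisfy (H) and have \emph{at most
seven traces on every set of four coordinates}. Both conditions pass from
$\cF$ to $\cF_i$, because distinct words of $\cF_i$ lift to distinct words
of $\cF$ with the same traces. For these families we prove the bound for
all $m\ge4$, by induction. For $m=4$ it reads $|\cF|\le7$, which holds by
assumption.

Let $m\ge5$. If $\cF$ contains no Hadamard quadruple, Proposition
\ref{without} gives $|\cF|\le2m-2\le3m-5$. Otherwise, let $w_1,\dots,w_4$
be a Hadamard quadruple of $\cF$ on a set $J$, and choose $i\in J$. The
two ends of an edge of direction $i$ have opposite parities on $J$, so by
(H) such an edge is one of the four pairs $\{w_k,w_k^i\}$. These pairs
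cannot all lie in $\cF$, since together they have all eight traces on $J$.
Hence $d_i\le3$, and by (2) and induction
$$|\cF|\le\bigl(3(m-1)-5\bigr)+3=3m-5\,.$$
This proves the proposition.
\end{proof}

\section{The bound for the kissing number}\label{seckissing}

\begin{theorem}\label{kissing}
A lattice of dimension $n\ge5$, maximal index $2$ and length $n$ has at
most $4n-5$ pairs of minimal vectors.
\end{theorem}

\begin{proof}
Propositions \ref{propH} and \ref{with} give $|\cF(L)|\le3n-5$, and we
conclude by (3).
\end{proof}

[{\small For $n=6,\dots,10$ the bound is $19,23,27,31,35$, against
$19,24,32,37,44$ in the table of [B], Theorem 8.1. For $n\ge11$ the
entries of that table are at least $(2n^2+20n-54)/9$, which exceeds
$4n-5$. For $n=5$ the bound is attained by the perfect lattice $P_5^2$,
which has maximal index $2$ and length $5$ (see [B], Section~1). We do not
claim that it is attained for $n\ge6$.}]

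\medskip

Finally,
$$\frac{n(n+1)}2-(4n-5)=\frac{(n-2)(n-5)}2$$
is positive for every $n\ge6$, and Theorem \ref{main} follows.\qed

\end{document}
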